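\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\dbar}{\bar d}
\newcommand{\tmax}{\tau_{\max}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Wh}{Wh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The $0$-trace does not determine the concordance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the concordance classes of knots with diffeomorphic $0$-traces by means of satellites, null-homologous twists, and correction terms of double branched covers. This yields a knot of infinite smooth concordance order that shares its $0$-trace with a knot of order two.
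\end{abstract}
\maketitle

\section{Introduction}

Adding a $0$-framed $2$-handle to $B^4$ along a knot $K\subset S^3$ produces an oriented $4$-manifold $X_0(K)$, the \emph{$0$-trace} of~$K$. We are interested in what $X_0(K)$ remembers about the class of $K$ in the smooth concordance group~$\CC$. By the trace embedding lemma (see \cite[Theorem~1.8]{MP}), $K$ is slice precisely when $X_0(K)$ embeds in~$S^4$. Thus the $0$-trace decides whether the \emph{concordance order} of $K$, its order in~$\CC$, is one. We show that it does not decide whether the order is finite. Below, $-K$ is the reversed mirror image of $K$, and $K$ is \emph{negative amphichiral} if $K=-K$.

\begin{theorem}\label{thm:main}
There are knots $K$ and $K'$ with orientation-preservingly diffeomorphic $0$-traces such that $K$ has concordance order two and $K'$ has infinite concordance order. Moreover, $K$ is negative amphichiral and topologically concordant to~$K'$.
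\end{theorem}

Akbulut and Kirby conjectured that knots with the same $0$-surgery are concordant \cite[Problem~1.19]{Kirby}. Yasui found counterexamples~\cite{Yasui}, Miller and Piccirillo found counterexamples with the same $0$-trace~\cite{MP}, and Piccirillo showed that even the slice genus is not a $0$-trace invariant~\cite{Pic19}. See Kegel--Motegi~\cite{KM} for recent work on traces with other framings. To our knowledge, no two knots with the same $0$-trace, or the same $0$-surgery, were previously known to have different concordance orders. The closest result is conditional: Abe and Tagami showed that the slice--ribbon conjecture would prevent the amphichiral knot $6_3$ from being concordant to certain knots with the same $0$-surgery~\cite{AT}.

The issue arose for the Conway knot. Piccirillo proved it non-slice by passing to another knot with the same $0$-trace~\cite{Pic20}, which left its order undetermined. Donatone, Kegel, Lewark, and Tru\"ol~\cite{DKLT} proved that the order is infinite. They extend the partner knot to a satellite operation, and use invariants that are monotone under null-homologous twists. Once all twists have the same sign, a single strict inequality cannot be cancelled in a connected sum. Theorem~\ref{thm:main} shows that some such extra input is unavoidable, since infinite order alone does not pass from a knot to its partner.

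Our proof uses the strategy of~\cite{DKLT} in the opposite direction: we start from a knot of finite order and twist it, without changing the trace, into one of infinite order. We need a monotone invariant that can see knots of finite order, and we find it in the double branched cover $\Sigma(J)$ of a knot~$J$. The price is a restriction on the twists.

\begin{definition}\label{def:twist}
Let $\gamma\subset S^3\setminus J$ be an unknot with $\lk(\gamma,J)=0$. The \emph{left-handed twist} of $J$ along $\gamma$ is the image of $J$ after $(+1)$-surgery on~$\gamma$. We call the twist \emph{admissible} if the two lifts of $\gamma$ to $\Sigma(J)$ are null-homologous and have linking number zero.
\end{definition}

Let $\dbar(J)$ be the average of the correction terms $d(\Sigma(J),\s)$ over all spin$^c$ structures~$\s$. Admissible left-handed twists never increase~$\dbar$. If $\Sigma(J)$ is an L-space, the branch knot $\widetilde J\subset\Sigma(J)$ has a $\tau$-invariant $\tau_\s(\widetilde J)$ for each~$\s$, and we write $\tmax(J)$ for the largest of them.

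\begin{theorem}\label{thm:pattern}
There are a pattern $Q$ and a slice knot $S$ such that the following hold for every knot~$J$.
\begin{enumerate}[label=(\alph*)]
\item The $0$-traces of $Q(J)$ and $S\# J$ are orientation-preservingly diffeomorphic.
\item $Q(J)$ is topologically concordant to~$J$.
\item $Q(J)$ is an admissible left-handed twist of $J$, and $\dbar(Q(J))\le\dbar(J)$. The inequality is strict if $\Sigma(J)$ is an L-space and $\tmax(J)\ge2$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:criterion}
Suppose that $J$ has square-free determinant, that $\Sigma(J)$ is an L-space, and that $\tmax(J)\ge2$. Then $Q(J)\#{-J}$ has infinite concordance order. In particular, if $J$ has finite order, then $Q(J)$ has infinite order.
\end{prop}

Although the $\tau$-invariant of an amphichiral knot vanishes, $\tmax$ need not: the symmetry only permutes the numbers $\tau_\s(\widetilde J)$ up to sign. We deduce Theorem~\ref{thm:main} by applying Proposition~\ref{prop:criterion} to a sum of two amphichiral closed $3$-braids. No computer calculation is involved.

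Several ingredients are taken from earlier work. Sums of correction terms, and the invariants $\tau_\s(\widetilde J)$, were used to bound concordance orders by Grigsby, Ruberman, and Strle~\cite{GRS}; see also~\cite{JN}. Our pattern is dualisable, a notion going back to~\cite{Brakes,GM}, and Miller and Piccirillo already used double branched covers to distinguish knots built from such patterns~\cite{MP}. Golla and Pinz\'on-Caicedo~\cite{GP} detect a non-zero correction term through the $\tau$-invariant of one lift of a twisting curve, as we do here. Satellites of torsion knots with infinite order appear in~\cite{HKPS}; those are cables, and are not claimed to share a trace with a torsion knot.

Our knots are not algebraically slice. Topologically slice knots of smooth order two do exist~\cite{HKL}, but we cannot answer the following.

\begin{question}
Can the knots in Theorem~\ref{thm:main} be chosen topologically slice?
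\end{question}

\begin{remark}
Since $K=-K$ in Theorem~\ref{thm:main}, the $0$-trace of $K'$ has an orientation-reversing self-diffeomorphism, even though $K'$ has infinite order. Furthermore, $K'$ has order two in the topological concordance group, so no topological concordance invariant could prove the theorem for this pair.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:twists} contains the Floer-theoretic inequalities. In Section~\ref{sec:pattern} we construct $Q$ and prove Theorem~\ref{thm:pattern} and Proposition~\ref{prop:criterion}. Section~\ref{sec:examples} provides the companions and concludes the proof of Theorem~\ref{thm:main}.

\section{Twists, correction terms, and infinite order}\label{sec:twists}

Manifolds are oriented, and smooth unless we say otherwise. Floer homology has coefficients in~$\Z/2$. The letter $Y$ always denotes a rational homology sphere, and knots in $Y$ are oriented, null-homologous, and framed by their Seifert surfaces. We write $K^r$ for the reverse of $K$ and $U$ for the unknot.

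A knot $K\subset Y$ filters the complex computing $\HFhat(Y)$ \cite{OSknots}. For $0\ne\xi\in\HFhat(Y)$, let $\tau_\xi(K)$ be the least filtration level in which $\xi$ is represented. If $K$ lies in a ball, then $\tau_\xi(K)$ is its usual invariant $\tau(K)$. If $Y$ is an L-space, then $\HFhat(Y,\s)$ has a unique non-zero element~$\xi_\s$, and we put $\tau_\s=\tau_{\xi_\s}$. We use three standard properties of these numbers \cite{OSknots,GRS,HR}: they add under connected sums; reversing $K$ replaces $\s$ by its conjugate $\bar\s$; and reversing $Y$ changes their signs, up to conjugating~$\s$. The covering involution of $\Sigma(J)$ fixes $\widetilde J$ pointwise and sends $\s$ to~$\bar\s$. Hence
\begin{equation}\label{eq:reverse}
\tau_\s(\widetilde J^{\,r})=\tau_\s(\widetilde J)
\end{equation}
whenever $\Sigma(J)$ is an L-space.

Denote by $\Phi_{W,\ft}$ the map on $\HFhat$ induced by a cobordism $W$ with spin$^c$ structure~$\ft$ \cite{OS4}, and by $\Phi_W$ the sum of these maps over all~$\ft$. Our main tool is the relative adjunction inequality of Hedden and Raoux.

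\begin{theorem}[{\cite[Theorem~1]{HR}}]\label{thm:HR}
Let $W$ be a connected cobordism from $Y_1$ to $Y_2$, and let $F\subset W$ be a connected oriented surface from $K_1\subset Y_1$ to $K_2\subset Y_2$. If $\Phi_{W,\ft}(\xi_1)=\xi_2\ne0$, then
\[
\langle c_1(\ft),[F]\rangle+[F]^2+2\tau_{\xi_2}(K_2)-2\tau_{\xi_1}(K_1)\le 2g(F).
\]
Here $[F]\in H_2(W;\Q)$ is the class of $F$ capped off with Seifert surfaces.
\end{theorem}

We record two special cases. A positive-to-negative crossing change from $K$ to $K_-$ gives a null-homologous annulus in $(Y\times[0,1])\#\overline{\mathbb{C}P}{}^2$. By the blow-up formula, this cobordism induces the identity for a suitable~$\ft$. So
\begin{equation}\label{eq:crossing}
\tau_\xi(K_-)\le\tau_\xi(K).
\end{equation}
Next, for $t\ge1$ let $W_t(K)$ be the $2$-handle cobordism from $Y$ to the surgery $Y_t(K)$. Reversing its orientation gives a cobordism $W'_t(K)$ from $Y_t(K)$ to~$Y$, in which $K$ bounds a disc $D$ with $[D]^2=-t$. Puncture $D$, tube it to an unknot in $Y_t(K)$, and apply Theorem~\ref{thm:HR} with both orientations. We find that if $\xi\neq0$ lies in the image of $\Phi_{W'_t(K),\ft}$, then
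\begin{equation}\label{eq:disc}
2\tau_\xi(K)\le t-\langle c_1(\ft),[D]\rangle
\quad\text{and}\quad
2\tau_\xi(K^r)\le t+\langle c_1(\ft),[D]\rangle .
\end{equation}

The following lemma is well known in~$S^3$. We write $\dbar(Y)$ for the average of the correction terms of~$Y$, so that $\dbar(J)=\dbar(\Sigma(J))$.

\begin{lemma}\label{lem:surgery}
We have $\dbar(Y_1(K))\le\dbar(Y)$. The inequality is strict if $Y$ is an L-space and $\tau_\s(K)>0$ for some~$\s$.
\end{lemma}

\begin{proof}
Put $W=W'_1(K)$. As $K$ is null-homologous, each spin$^c$ structure $\s$ on $Y$ has exactly two extensions $\ft_\pm$ to $W$ with $\langle c_1(\ft_\pm),[D]\rangle=\pm1$. They have the same restriction $\s'$ to $Y_1(K)$, and $\s\mapsto\s'$ is a bijection. The cobordism $W$ is negative definite with $b_1(W)=0$. So the maps induced by $\ft_\pm$, which have degree zero, are isomorphisms on $\mathit{HF}^\infty$ \cite[Section~9]{OSd}. It follows that $d(Y_1(K),\s')\le d(Y,\s)$.

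Suppose that $Y$ is an L-space and that equality holds for~$\s$. Then both maps on $\mathit{HF}^-$ hit the generator of the free module $\mathit{HF}^-(Y,\s)$. This generator reduces to~$\xi_\s$, so $\xi_\s$ lies in the image of both maps $\Phi_{W,\ft_\pm}$. Now \eqref{eq:disc} gives $\tau_\s(K)\le0$. Averaging over $\s$ proves both claims.
\end{proof}

This gives our version of the twist inequality of~\cite{DKLT}.

\begin{prop}\label{prop:twist}
Let $J'$ be an admissible left-handed twist of $J$ along $\gamma$, and let $\gamma_0,\gamma_1\subset\Sigma(J)$ be the lifts of~$\gamma$. Then $\det J'=\det J$ and $\dbar(J')\le\dbar(J)$. The inequality is strict if $\Sigma(J)$ is an L-space and $\tau_\s(\gamma_1)>0$ for some~$\s$.
\end{prop}

\begin{proof}
Let $\gamma^+$ be the Seifert push-off of $\gamma$, with lifts $\gamma_0^+$ and~$\gamma_1^+$. Lifting a Seifert surface of $\gamma$ shows that
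\[
\lk(\gamma_0,\gamma_i^+)+\lk(\gamma_1,\gamma_i^+)=\lk(\gamma,\gamma^+)=0\qquad(i=0,1).
\]
Since $\lk(\gamma_0,\gamma_1)=0$, each $\gamma_i^+$ is the Seifert push-off of~$\gamma_i$. Thus $\Sigma(J')$ is obtained from $\Sigma(J)$ by $(+1)$-surgery on both lifts. The knot $\gamma_0$ has a Seifert surface disjoint from~$\gamma_1$, so it remains null-homologous, with the same Seifert framing, after the surgery on~$\gamma_1$. Neither surgery changes~$H_1$. Apply Lemma~\ref{lem:surgery} first to $\gamma_1$ and then to~$\gamma_0$.
\end{proof}

In our application, $\gamma_1$ will be closely related to a satellite of~$\widetilde J$. For a pattern $R$, let $R_t$ be the result of giving the solid torus $t$ right-handed full twists. In~\cite[Lemma~11]{DKLT}, a twist of the companion is turned into a twist of the satellite. The next lemma does the same for a $2$-handle attached along the companion. For Whitehead doubles in $S^3$ it is a weak form of Hedden's formula~\cite{Hedden}, and its first step is related to the computations of cobordism maps in~\cite{HMP}.

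\begin{lemma}\label{lem:satellite}
Let $K$ be a knot in an L-space $Y$, let $t\ge1$, and suppose that $\tau_\s(K)+\tau_\s(K^r)\ge t+2$. Then every pattern $R$ of winding number zero satisfies
\[
\tau_\s(R(K))\ge\tau(R_{-t}(U)).
\]
\end{lemma}

\begin{proof}
The surgery exact triangle~\cite{OSprop} contains the sequence
\[
\HFhat(Y_{t+1}(K))\xrightarrow{\ \Phi_{W'_{t+1}(K)}\ }\HFhat(Y)\xrightarrow{\ \Phi_{W_t(K)}\ }\HFhat(Y_t(K)).
\]
Suppose that $\xi_\s$ is in the image of the first map. Since $\HFhat(Y,\s)$ is one-dimensional, $\xi_\s$ is then in the image of $\Phi_{W'_{t+1}(K),\ft}$ for a single~$\ft$. Adding the inequalities \eqref{eq:disc} gives $\tau_\s(K)+\tau_\s(K^r)\le t+1$, a contradiction. Hence $\xi'=\Phi_{W_t(K),\ft}(\xi_\s)$ is non-zero for some~$\ft$.

Let $N$ be a tubular neighbourhood of $K$ containing $R(K)$, and build $W_t(K)$ by attaching the handle along a $t$-framed push-off of $K$ outside~$N$. In $Y_t(K)$, the core of $N$ bounds a disc that induces the framing~$t$. So $R(K)$ becomes a copy of $R_{-t}(U)$ inside a ball, and its invariant $\tau_{\xi'}$ equals $\tau(R_{-t}(U))$. The annulus $R(K)\times[0,1]\subset W_t(K)$ is null-homologous, because $R(K)$ bounds a surface in~$N$. The claim now follows from Theorem~\ref{thm:HR}.
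\end{proof}

It remains to pass from $\dbar$ to concordance. We use a variant of the averaging argument of~\cite{GRS}.

\begin{lemma}\label{lem:average}
Let $J_1,\dots,J_n$ be knots, each with square-free determinant. If $J_1\#\cdots\#J_n$ is slice, then $\dbar(J_1)+\dots+\dbar(J_n)=0$.
\end{lemma}

\begin{proof}
The manifold $Y=\Sigma(J_1)\#\cdots\#\Sigma(J_n)$ bounds a rational homology ball~$Z$. Write $H^2(Y)=H_1\oplus\dots\oplus H_n$ with $H_i=H^2(\Sigma(J_i))$. The image $M$ of $H^2(Z)$ in $H^2(Y)$ satisfies $M=M^\perp$ with respect to the linking form. The spin$^c$ structures that extend over $Z$ form an $M$-orbit, on which $d$ vanishes~\cite{OSd}.

Let $G_i\subset H_i$ be the annihilator in $H_i$ of the projection of $M$ to~$H_i$. Then $G_i\subset M^\perp=M$, so the linking form vanishes on~$G_i$. Therefore $|G_i|^2$ divides $|H_i|=\det J_i$, and $G_i=0$. Hence $M$ projects onto every~$H_i$, and the spin$^c$ structures in the orbit restrict to each spin$^c$ structure on $\Sigma(J_i)$ equally often. Since $d$ is additive, its average over the orbit is $\sum_i\dbar(J_i)$.
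\end{proof}

\section{A dualisable pattern}\label{sec:pattern}

We obtain $Q$ by twisting the core of the solid torus along a band sum of two meridians. The band carries an auxiliary pattern. Let $\Wh$ be the untwisted Whitehead pattern with positive clasp, and set
\[
P=(\Wh\circ\Wh\circ\Wh\circ\Wh)_1 .
\]
So $P$ has winding number zero, and $P_t(U)=\Wh^3(\Wh_{t+1}(U))$.

\begin{lemma}\label{lem:P}
The pattern $P$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $P_{-1}(U)$ is the unknot, and $\tau(P_{-2}(U))=1$.
\item After one positive-to-negative crossing change, $P$ bounds a disc in $S^1\times D^2$.
\item $P\times\{0\}$ bounds a locally flat disc in $S^1\times D^2\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Wh_0(U)=U$, and $\Wh_{-1}(U)$ is the right-handed trefoil. Since $\tau(\Wh(J))=1$ whenever $\tau(J)>0$ \cite{Hedden}, part (a) follows. For (b), undo the clasp of the last doubling. For (c), recall that an unramified Casson tower of height four is diffeomorphic to $S^1\times B^3$. For one choice of signs, its attaching circle is the image of $\Wh^4$ in a standard solid torus in the boundary. By Cha and Powell \cite[Theorem~A]{CP}, the attaching circle of any Casson tower of height four bounds a locally flat disc in the tower. Finally, a full twist of $S^1\times D^2$ extends over $S^1\times D^2\times[0,1]$.
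\end{proof}

Give $V=S^1\times D^2$ the coordinates $(\theta,r,\phi)$, where $\theta$ runs along the core $\kappa=\{r=0\}$, and $(r,\phi)$ are polar coordinates on the unit disc. Consider the meridians $\alpha$ and $\beta$, the arc $b^\circ$, and the longitude $\lambda$ given by
\begin{align*}
\alpha&=\{\theta=0,\ r=\tfrac14\}, & b^\circ&=\{\theta=\phi=0,\ \tfrac14\le r\le\tfrac34\},\\
\beta&=\{\theta=0,\ r=\tfrac34\}, & \lambda&=\{r=\tfrac12,\ \phi=\tfrac\pi2\}.
\end{align*}
Slit the flat annulus between $\alpha$ and $\beta$ open along $b^\circ$ to obtain a disc~$\Delta$, as in Figure~\ref{fig:slice}. Its boundary $\gamma^\circ$ is a band sum of $\alpha$ and $\beta$ along a flat band with core~$b^\circ$. Let $N$ be a thin tubular neighbourhood of $\lambda$, with the product framing, and place $P$ inside~$N$.

Join the midpoint of $b^\circ$ to $P$ by an arc $e$, which follows the segment $\{r=\frac12,\ 0\le\theta=\phi\le\frac\pi2\}$ until it enters $N$, and then stays in~$N$. We choose $e$ to avoid the crossing and the interior of the disc in Lemma~\ref{lem:P}(b). Let $b$ be the band sum of $b^\circ$ and $P$ along~$e$. The flat framing of $b^\circ$ and the Seifert framing of $P$ in $N$ combine to a framing of~$b$. Define $\gamma$ to be the band sum of $\alpha$ and $\beta$ along this framed arc. In other words, two parallel copies of $P$ with linking number zero are attached to $\gamma^\circ$, one to each edge of the slit, by parallel bands following~$e$.

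\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85]
\draw (0,0) circle (2.35);
\filldraw[fill=black!12,thick] (15:.6) arc (15:345:.6) -- (355:1.8) arc (355:5:1.8) -- cycle;
\fill (0,0) circle (1.6pt);
\node at (-.27,0) {$\kappa$};
\filldraw[fill=white] (90:1.2) circle (.3);
\node at (90:1.2) {\scriptsize $N$};
\node at (230:1.2) {$\Delta$};
\draw[dashed] (.6,0) -- (1.8,0);
\node at (2.08,0) {\scriptsize $b^\circ$};
\begin{scope}[xshift=6.2cm]
\draw (0,0) circle (2.35);
\filldraw[fill=black!12,thick] (15:.6) arc (15:165:.6) -- (175:1.8) arc (175:5:1.8) -- cycle;
\filldraw[fill=black!12,thick] (195:.6) arc (195:345:.6) -- (355:1.8) arc (355:185:1.8) -- cycle;
\fill (0,0) circle (1.6pt);
\filldraw[fill=white] (45:1.2) circle (.32);
\node at (45:1.2) {\scriptsize $N_0$};
\filldraw[fill=white] (225:1.2) circle (.32);
\node at (225:1.2) {\scriptsize $N_1$};
\node at (120:1.2) {$\Delta_0$};
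\node at (300:1.2) {$\Delta_1$};
\draw[dashed] (.6,0) -- (1.8,0);
\draw[dashed] (-.6,0) -- (-1.8,0);
\end{scope}
\end{tikzpicture}
\caption{The disc $\theta=0$ in $V$ (left) and in the double cover of $V$ branched along $\kappa$ (right). The solid torus $N$ and its lifts are perpendicular to the page. The right-hand slit of the cover is joined to $N_0$, and the left-hand slit to~$N_1$.}
\label{fig:slice}
\end{figure}

Note that $\lk(\gamma,\kappa)=0$. The band misses the disc $\{\theta=0,\ r\le\frac14\}$ bounded by~$\alpha$. Retracting this disc along the band isotopes $\gamma$ to $\beta$ in~$V$. So $\gamma$ bounds a disc in $V$, and $(+1)$-surgery on $\gamma$ returns $V$, by a diffeomorphism that is the identity near the boundary. We let $Q\subset V$ be the image of~$\kappa$. Identifying $V$ with a Seifert-framed neighbourhood of a knot $J$, we see that $Q(J)$ is the left-handed twist of $J$ along~$\gamma$.

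\begin{lemma}\label{lem:slice}
The knot $Q(U)$ is slice.
\end{lemma}

\begin{proof}
Embed $V$ in $S^3$ as a standard neighbourhood of $U=\kappa$. The annulus $\{r\ge\frac12,\ \phi=\frac\pi2\}$ and a disc in the exterior of $V$ together form a disc $E$ bounded by~$\lambda$. It induces the product framing on $\lambda$, misses $U$, and meets $\gamma^\circ$ in a single point, which lies on~$\beta$. Let $B$ be a thin regular neighbourhood of $E\cup N$. This is a ball disjoint from~$U$. It meets $\gamma^\circ$ in an unknotted arc, of which $\lambda$ is a meridian, and it meets $e$ in a terminal subarc.

One crossing change in $B$, away from $e$, unlinks $\lambda$ from this arc. Any crossing change can be realised by a left-handed full twist along a suitable small circle around the two strands. Let $\delta\subset B$ be such a circle. Its disc meets $\beta$ once, and meets $N$ in one meridional disc. The twist along $\delta$ lowers the framing of $N$ by one. Afterwards, $N$ lies in a smaller ball that is disjoint from $\gamma^\circ$ and still meets $e$ in a terminal subarc. Thus $b$ has become $b^\circ$ with a local knot $P_{-1}(U)$ tied into it. This local knot has the Seifert framing, since $P$ has winding number zero, and it is trivial by Lemma~\ref{lem:P}(a). So the twist turns $\gamma$ into a curve $\gamma'$ such that $U\cup\gamma'$ is isotopic to the unlink $U\cup\gamma^\circ$.

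The retraction of $\gamma$ to $\beta$ avoids~$\delta$. Hence $\gamma\cup\delta$ is a Hopf link, and so is $\gamma'\cup\delta$. Now $\gamma$ is recovered from $\gamma'$ by $(-1)$-surgery on $\delta$, which raises framings by $\lk(\gamma',\delta)^2=1$. Therefore $Q(U)$ is the image of $U$ after $0$-surgery on $\gamma'$ and $(-1)$-surgery on~$\delta$. Interpret $\gamma'$ as a dotted circle. The resulting $1$-handle cancels the $2$-handle along $\delta$, so the diagram describes~$B^4$. Since $U\cup\gamma'$ is an unlink, $U$ bounds a disc in the union of the $0$-handle and the $1$-handle. This is a slice disc for~$Q(U)$.
\end{proof}

The next proof is the usual argument for dualisable patterns; compare \cite[Section~3]{MP} and \cite[Theorem~18]{DKLT}.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(a)]
Write $\partial(S^1\times B^3)=V\cup V'$, where $V'$ is a solid torus with the same meridian as~$V$. Here $\beta$ bounds a disc that lies in $\{r\ge\frac34\}\cup V'$, and so misses both $\kappa$ and the band. Retracting this disc along the band isotopes $\gamma$ to $\alpha$ in the complement of~$\kappa$. Surgery with coefficient $+1$ on a meridian does not change a knot. Hence $(S^1\times S^2,Q)$ is diffeomorphic to $(S^1\times S^2,\kappa)$. In particular, $Q$ meets some non-separating sphere exactly once, and attaching a $2$-handle to $S^1\times B^3$ along $Q$ gives~$B^4$. Use the framing of $Q$ that corresponds to the Seifert framing of~$Q(U)$. Let $S\subset\partial B^4$ be the image of the core $c$ of $V'$, oriented against~$\kappa$.

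Tie a knot $J$ locally into $c$, and attach a second $2$-handle along $c\#J$, with the product framing. Call the result~$X$. In a Kirby diagram of $X$, the curve $c\#J$ is a $0$-framed meridian of the dotted circle with $J$ tied into it. Sliding $Q$ off the $1$-handle over $c\#J$, and cancelling, gives $X\cong X_0(Q(J))$. If we cancel the $1$-handle against $Q$ instead, then $X$ is presented as $B^4$ with a $2$-handle along $S\#J$. Its framing is zero, because the intersection form of $X$ vanishes. So $X_0(Q(J))\cong X_0(S\#J)$.

For $J=U$, this gives $X_0(S)\cong X_0(Q(U))$. By Lemma~\ref{lem:slice} and the trace embedding lemma, $S$ is slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(b)]
Two saddle moves transform $\gamma$ into the union of $\gamma^\circ$ and two parallel copies of $P$ with linking number zero. The disc from Lemma~\ref{lem:P}(c) has a normal bundle \cite[Section~9.3]{FQ}, whose trivialisation induces the Seifert framing on~$P$. So the two copies bound disjoint locally flat discs in $N\times[0,1]$. We obtain a locally flat annulus
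\begin{equation}\label{eq:annulus}
C\subset(V\setminus\kappa)\times[0,1]\quad\text{from $\gamma$ to $\gamma^\circ$.}
\end{equation}
Identify $V$ with a neighbourhood of $J$, and perform $(+1)$-surgery on $S^3\times[0,1]$ along~$C$. The result is a topological homology cobordism $Z$ from $S^3$ to~$S^3$. The disc $\Delta$ misses $J$, so $J\times[0,1]\subset Z$ is an annulus from $Q(J)$ to~$J$. The fundamental group of the complement of $C$ is normally generated by a meridian, and the longitude is trivial in it because $\gamma^\circ$ is unknotted. Hence $Z$ is simply connected. By Freedman's theorem~\cite{FQ}, it is homeomorphic to $S^3\times[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(c)]
Let $\Delta_0,\Delta_1$ and $N_0,N_1$ be the lifts of $\Delta$ and $N$ to $\Sigma(J)$, labelled as in Figure~\ref{fig:slice}, and let $\gamma_i$ be the lift of $\gamma$ that is built from~$\partial\Delta_i$. The annulus \eqref{eq:annulus} lifts to a topological concordance from $\gamma_0\cup\gamma_1$ to the unlink $\partial\Delta_0\cup\partial\Delta_1$. So the twist along $\gamma$ is admissible, and Proposition~\ref{prop:twist} gives $\dbar(Q(J))\le\dbar(J)$.

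Now assume that $\Sigma(J)$ is an L-space and that $\tau_\s(\widetilde J)\ge2$. The knot $\gamma_1$ runs along one edge of each of the two slits. It is therefore a band sum of $\partial\Delta_1$ with one copy of $P$ in $N_0$ and one copy of $P$ in~$N_1$. Apply the crossing change of Lemma~\ref{lem:P}(b) to the copy in~$N_1$. That copy then bounds a disc in $N_1$ whose interior misses the rest of the knot, so an isotopy removes it. What remains is a band sum of $\partial\Delta_1$ with the copy of $P$ in~$N_0$. The disc $\Delta_1$ misses $N_0$ and the interior of the band, so a further isotopy removes $\partial\Delta_1$ too.

The solid torus $N_0$ is parallel to $\widetilde J$. Its product framing lifts the Seifert framing of $J$, and hence is the Seifert framing of~$\widetilde J$. We have shown that a positive-to-negative crossing change turns $\gamma_1$ into $P(\widetilde J)$, where we orient $\gamma_1$ to match~$P$. By \eqref{eq:reverse}, Lemma~\ref{lem:satellite} applies to $\widetilde J$ with $t=2$. Together with \eqref{eq:crossing} and Lemma~\ref{lem:P}(a), it gives
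\[
\tau_\s(\gamma_1)\ge\tau_\s(P(\widetilde J))\ge\tau(P_{-2}(U))=1 .
\]
By Proposition~\ref{prop:twist}, we conclude that $\dbar(Q(J))<\dbar(J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The knots $Q(J)$ and $-J$ have the same square-free determinant, by Proposition~\ref{prop:twist}. Also $\dbar(-J)=-\dbar(J)$, since $\Sigma(-J)=-\Sigma(J)$. If the sum of $n\ge1$ copies of $Q(J)\#{-J}$ were slice, Lemma~\ref{lem:average} would give $n\,(\dbar(Q(J))-\dbar(J))=0$. This contradicts Theorem~\ref{thm:pattern}(c).
\end{proof}

\section{Amphichiral companions}\label{sec:examples}

We now look for knots of order two to which Proposition~\ref{prop:criterion} applies. Double branched covers of non-split alternating links are L-spaces~\cite{OSbranched}, so $\tmax$ is defined for alternating knots. It is additive under connected sum. The following lemma shows that it does not simply change sign under mirroring.

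\begin{lemma}\label{lem:torus}
Let $k=2g+1\ge3$. Then $\tmax(T_{2,k})\ge g$ and $\tmax(T_{2,-k})\ge1-g$.
\end{lemma}

\begin{proof}
For $T=T_{2,\pm k}$, the knot $\widetilde T$ is fibred of genus $g$, and its monodromy is the square of that of~$T$. Hence its knot Floer homology vanishes in Alexander gradings below $-g$, and has total rank one in grading~$-g$ \cite[Theorem~1.1]{OScontact}. So $\tau_\s(\widetilde T)\ge-g$ for all $\s$, with equality for at most one~$\s$. There are $k>1$ spin$^c$ structures, which proves the second inequality.

For $T=T_{2,k}$, the monodromy is a product of right-handed Dehn twists. The contact structure supported by $\widetilde T$ is therefore Stein fillable, and its contact class is non-zero \cite[Theorem~1.5]{OScontact}. By definition, this class in $\HFhat(-\Sigma(T))$ is represented in filtration level~$-g$. So one of the invariants $\tau_\s$ of $\widetilde T\subset-\Sigma(T)$ equals~$-g$. Reversing the ambient orientation gives the first inequality.
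\end{proof}

For odd $a\ge3$, let $A_a$ be the closure of the $3$-braid
\[
w_a=\sigma_1^{a}\,\sigma_2^{-2}\,\sigma_1^{2}\,\sigma_2^{-a}.
\]
This is an alternating knot.

\begin{lemma}\label{lem:Aa}
The knot $A_a$ is negative amphichiral, its determinant is $5a^2+4a+4$, and $\tmax(A_a)\ge1$.
\end{lemma}

\begin{proof}
The closure of $w_a^{-1}$ is $-A_a$. Conjugation by the half twist exchanges $\sigma_1$ and $\sigma_2$, and takes $w_a^{-1}$ to~$w_a$. So $A_a=-A_a$.

The reduced Burau representation at $-1$ sends $\sigma_1$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\sigma_2^{-1}$ to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The image of $w_a$ is
\[
\begin{pmatrix}1+2a&a\\2&1\end{pmatrix}\begin{pmatrix}1+2a&2\\a&1\end{pmatrix},
\]
which has trace $5a^2+4a+6$. The determinant of $A_a$ is this trace minus two.

Delete the two letters of $\sigma_2^{-2}$ one at a time. This gives alternating links $L_0=A_a$, $L_1$, and $L_2=T_{2,a+2}\#T_{2,-a}$, related by oriented saddles. Let $W_i$ be the double cover of $S^3\times[0,1]$ branched along the saddle from $L_{i-1}$ to~$L_i$. It has a single $2$-handle, and its signature is $\sigma(L_i)-\sigma(L_{i-1})$ \cite{KT}, where $\sigma(T_{2,3})=-2$. Since $\sigma(L_0)=0$ and $\sigma(L_2)=-2$, both $W_1$ and $W_2$ are negative definite.

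We claim that $\Phi_{W_i}$ is surjective. At the deleted crossing of $L_{i-1}$, both resolutions are connected alternating diagrams, and their determinants add up to $\det L_{i-1}$. So the exact triangle of this crossing is a short exact sequence with $\HFhat(\Sigma(L_{i-1}))$ in the middle \cite[Sections~2 and~3]{OSbranched}. Thus either $\Phi_{W_i}$ is surjective, or the reversed cobordism $-W_i$ induces an injection from $\HFhat(\Sigma(L_i))$. The latter is impossible: $b^+(-W_i)=1$, so $-W_i$ induces zero on $\mathit{HF}^\infty$ \cite[Lemma~8.2]{OS4}, and hence on $\HFhat$ because both ends are L-spaces. This proves the claim.

Put $W=W_1\cup W_2$. By Lemma~\ref{lem:torus}, there is a spin$^c$ structure $\s'$ on $\Sigma(L_2)$ with
\[
\tau_{\s'}(\widetilde L_2)\ge\tfrac{a+1}2+\bigl(1-\tfrac{a-1}2\bigr)=2 .
\]
By the claim and the composition law, $\xi_{\s'}=\Phi_{W,\ft}(\xi_\s)$ for some $\ft$ and~$\s$. The branch surface $F\subset W$ has genus one and runs from $\widetilde A_a$ to~$\widetilde L_2$. The covering involution fixes $[F]$ and acts by $-1$ on $H_2(W;\Q)$, so $[F]=0$. Theorem~\ref{thm:HR} now gives $\tau_\s(\widetilde A_a)\ge\tau_{\s'}(\widetilde L_2)-1\ge1$.
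\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=A_3\#A_5$. By Lemma~\ref{lem:Aa}, this is an alternating, negative amphichiral knot with $\tmax(A)\ge2$. Its determinant is the product of the primes $61$ and~$149$. As this is not a square, $A$ is not slice, and so has order two. By Proposition~\ref{prop:criterion}, the knot $Q(A)$ has infinite order.

With $S$ as in Theorem~\ref{thm:pattern}, set
\[
K=S\#A\#{-S}\qquad\text{and}\qquad K'=Q(A\#{-S}).
\]
These knots have the same $0$-trace by Theorem~\ref{thm:pattern}(a). The knot $K$ is negative amphichiral and concordant to $A$, so it has order two. Since $S$ is slice and satellite operations respect concordance, $K'$ is concordant to $Q(A)$, so it has infinite order. Finally, $K$ and $K'$ are topologically concordant by Theorem~\ref{thm:pattern}(b).
\end{proof}

\begin{remark}
The same proof applies to infinitely many concordance classes. For a prime $p\equiv1\pmod4$ other than $61$ and $149$, let $B_p$ be a two-bridge knot with fraction $p/q$, where $q^2\equiv-1\pmod p$. Then $B_p=-B_p$, so the set of numbers $\tau_\s(\widetilde B_p)$ is closed under negation, and $\tmax(B_p)\ge0$. We may therefore replace $A$ by $A\#B_p$ above. No non-empty sum of distinct knots $A\#B_p$ has square determinant. So these knots generate a subgroup $(\Z/2)^\infty\subset\CC$, and the class of each of them contains a knot that shares its $0$-trace with a knot of infinite order.
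\end{remark}

\end{document}
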